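\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\def\Z{{\mathbb Z}}
\def\zp{{\mathbb Z_p}}
\def\qp{{\mathbb Q_p}}
\def\fp{{\mathbb F_p}}
\def\cC{{\mathscr C}}
\def\cD{{\mathscr D}}
\def\cE{{\mathscr E}}
\def\cF{{\mathscr F}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\cS{{\mathscr S}}
\def\cU{{\mathscr U}}
\def\cX{{\mathscr X}}
\def\syn{{\mathrm{syn}}}
\def\dR{{\mathrm{dR}}}
\def\fl{{\mathrm{fl}}}
\def\et{{\text{\rm\'et}}}
\def\reg{{\mathrm{reg}}}
\def\Eis{{\mathrm E(\cX,\cD)_\zp}}
\def\Spec{\operatorname{Spec}}
\def\ep{\epsilon}
\def\lra{\longrightarrow}
\def\ol{\overline}

\begin{document}
\title{Syntomic cohomology and formal Eisenstein series:\\
a short proof of the theorem of Asakura and Sato}
\author{Claude}
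\date{Autonomous unpublished manuscript}
\maketitle
{\small\tableofcontents}

\section{Introduction}
Beilinson's analogue of the Tate conjecture predicts that Galois invariant cohomology classes of open varieties come from higher $K$-theory (cf.\ \cite{J} 5.19). For a smooth variety $U$ over a number field $F$, it says in particular that the Chern class map
\[ c_\et:K_2(U)\otimes\qp\lra H^2_\et(\ol U,\qp(2))^{G_F} \]
is onto. To confirm this for a given $U$ one needs an upper bound for the target. Asakura and Sato \cite{AS} found such a bound for elliptic surfaces, and the purpose of this paper is to give a short proof of their theorem.

Let $K$ be a finite unramified extension of $\qp$ with integer ring $R$. Let $\cX$ be an elliptic surface over $R$, let $\cD$ be the union of its split multiplicative fibers, and let $U$ be the generic fiber of $\cX-\cD$ (see \S\ref{s:fibers} for the hypotheses). Congruences on the expansions of $2$-forms at these fibers define the $\zp$-module $\Eis$ of {\it formal Eisenstein series}. The main results of \cite{AS} are the inclusion
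\begin{equation}\label{e:incl}
\operatorname{Im}\big(H^2_\syn(\cX(\cD),\cS_\zp(2))\to\varGamma(\cX,\Omega^2_{\cX/R}(\log\cD))\big)\subset\Eis,
\end{equation}
the inequalities
\begin{equation}\label{e:bound}
\dim_\qp c_\et(K_2(U)\otimes\qp)\le\dim_\qp H^2_\et(\ol U,\qp(2))^{G_K}\le\operatorname{rank}_\zp\Eis,
\end{equation}
and a refinement of \eqref{e:bound} modulo $p$, which is the input for their numerical applications. All three rest on a theorem about Tate curves (\cite{AS} Theorem 3.2.3). We prove that theorem (Theorem \ref{t:tate}) and the three global statements (Theorems \ref{t:incl} and \ref{t:bound}), using no result of \cite{AS}. Our version of the theorem on Tate curves also allows $p=3$, and polygons whose number of sides is divisible by $p$.

The only earlier proof known to us is the original one, which builds on Asakura's treatment \cite{A} of classes coming from $K_2$. It sends a syntomic class to \'etale cohomology, obtains a relation in Milnor $K_2$ of a two-dimensional local field by the Merkurjev--Suslin theorem, and returns to differential forms through Kato's explicit reciprocity law. This requires a comparison of syntomic and \'etale residue maps, which is checked on generators and fills \cite{AS} \S4.

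We treat the Tate curve entirely on the de Rham side. A syntomic class gives a form $f(t)\frac{dt}t\wedge\frac{du}u$, where $u$ is the multiplicative coordinate. The substitution $\phi:(t,u)\mapsto(t^p,u^p)$ lifts Frobenius, so the definition of the syntomic complex says that $(f-\phi(f))\frac{dt}t\wedge\frac{du}u$ vanishes in de Rham cohomology. Choose primitives on the charts of the N\'eron polygon and take their constant terms in $u$. One primitive shows that $f-\phi(f)$ can be integrated without denominators. Comparing the primitives after a full turn around the polygon shows that it can be integrated a second time, and this is the Eisenstein condition.

The idea behind this argument is Scholl's. His proof of the Atkin--Swinnerton-Dyer congruences \cite{Sc} uses that a de Rham class of weight $k$ on a modular curve has a $q$-expansion modulo the image of $(q\,d/dq)^{k-1}$, on which Frobenius acts explicitly (see also \cite{KS}, and \cite{ALS}, \cite{Bo} for recent developments). Our computation of constant terms is a \v Cech version of the case $k=3$, and it replaces Katz's calculation of the Gauss--Manin connection of the Tate curve (\cite{Kz} Appendix 1). That connection is also used in \cite{AM} to compute syntomic regulators of symbols. The translation between Lambert series and Frobenius congruences is that of Kontsevich, Schwarz and Vologodsky (\cite{KSV} Lemma 2; see also \cite{SVW} \S4 and \cite{A} Lemma 3.4). Our contribution is the observation that these ideas give the whole theorem. For the global bounds we follow the plan of \cite{AS} \S5. However, our local theorem needs no logarithmic structure, so Kurihara's comparison theorem for smooth schemes can be used in place of Tsuji's logarithmic one.

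Section \ref{s:prel} collects the standard facts that we quote. In \S\ref{s:reg} we deduce the theorem on Tate curves from a key proposition on exact forms, which is proved in \S\ref{s:key}. Elliptic surfaces are treated in \S\ref{s:surf}.

\section{Preliminaries}\label{s:prel}
Throughout, $p$ is an odd prime, $K$ is a finite unramified extension of $\qp$, $R$ is its integer ring, $k$ is the residue field and $\sigma$ is the Frobenius automorphism of $R$. For a ring or scheme $Z$ we write $Z_n=Z\otimes\Z/p^n$. Cohomology with coefficients in $\zp(2)$ or $\cS_\zp(2)$ means the inverse limit over $n$.

\subsection{Syntomic cohomology}
We use Kato's complex $\cS_n(2)$ (\cite{K1} I \S1, \cite{K2} \S2) and its version with log poles (\cite{T2} \S2). Let $Z$ be a smooth quasi-projective surface over $R$, or one of the schemes $E$, $\cE$ of \S\ref{s:tate}. Then $Z_n$ locally has a $p$-basis of two elements, so $\Omega^1_{Z_n}$ is locally free of rank $2$. The following properties are part of the construction.
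\begin{enumerate}
\item[(S1)] There is a morphism $\ep:\cS_n(2)\to\Omega^2_{Z_n}[-2]$, and the induced map
\[ \ep:H^2_\syn(Z,\cS_n(2))\lra\varGamma(Z_n,\Omega^2_{Z_n}) \]
is contravariant in $Z$. For a relative normal crossing divisor $\cD$ there is a similar map
\[ \ep:H^2_\syn(Z(\cD),\cS_n(2))\lra\varGamma(Z_n,\Omega^2_{Z_n}(\log\cD)), \]
compatible with restriction to $Z-\cD$.
\item[(S2)] Suppose that $\varphi:Z\to Z$ lifts the absolute Frobenius. Then $\cS_n(2)$ is the mapping fiber of
\[ 1-\varphi_2:\Omega^2_{Z_n}[-2]\lra\Omega^\bullet_{Z_n}, \]
and $\ep$ is the projection to the source. Here $\varphi_2$ lifts a form to $Z_{n+2}$, applies $\varphi^*$ and divides by $p^2$. In particular, if $\omega$ is in the image of $H^2_\syn(Z,\cS_n(2))$, then $\omega-\varphi_2(\omega)$ has class zero in $H^2_\dR(Z_n)=\mathbb H^2(Z_n,\Omega^\bullet_{Z_n})$.
\end{enumerate}
The terms of $\Omega^\bullet_{Z_n}$ are quasi-coherent, so the last group may be computed in the Zariski topology.

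\subsection{Symbols and nearby cycles}
This subsection is needed only for the \'etale bounds in \S\ref{s:main}. Assume $p\ge5$. Let $\cX$ be a smooth quasi-projective curve or surface over $R$ with a relative normal crossing divisor $\cD$. Put $\cU=\cX-\cD$, $U=\cU\otimes K$, $Y=\cX\otimes k$ and $Y^\circ=\cU\otimes k$. With $\iota:Y\to\cX$ and $\lambda:U\to\cX$ the inclusions, put
\[ \Psi_n=\tau_{\le2}\,\iota^*R\lambda_*\Z/p^n(2),\qquad \cM_n=\mathscr H^2(\Psi_n). \]
The symbol $\{a,b\}\in\cM_n$ is the cup product of the Kummer classes of $a,b\in\iota^*\lambda_*\cO_U^\times$. It is bilinear and alternating, and it vanishes if $a+b=1$.

\begin{thm}[Bloch--Kato, Kurihara]\label{t:nearby}
\leavevmode
\begin{enumerate}
\item[\rm(1)] The stalks of $\cM_n$ are generated by symbols.
\item[\rm(2)] On $Y^\circ_\et$ there is a distinguished triangle
\[ \cS_n(2)\overset{c}\lra\Psi_n\overset{\delta}\lra(\cO_{Y^\circ}^\times/p^n)[-2]\lra\cS_n(2)[1]. \]
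For local units $a,b$ of $\cU$ one has $\delta\{a,b\}=0$ and $\delta\{a,p\}=a|_{Y^\circ}$. Moreover, the syntomic symbol $\{a,b\}^\syn\in\mathscr H^2(\cS_n(2))$ is sent to $\{a,b\}$ by $c$, and to $\frac{da}a\wedge\frac{db}b$ by $\ep$.
\end{enumerate}
\end{thm}
For $\cD=\emptyset$, part (1) and its analogue in every degree are in \cite{BK} Theorem 1.4. The general case (cf.\ \cite{Sa} Theorem 3.3) follows by adding one branch $x=0$ of $\cD$ at a time, since the boundary map of the Gysin sequence sends $\{x,a,\dots\}$ to $\pm\{a|_{x=0},\dots\}$. Part (2) is the main theorem of \cite{Ku}, where $\cO^\times/p^n$ is written $W_n\Omega^1_{\log}$. For the symbols see \cite{K1} I \S3 and \cite{T1} Proposition 3.2.4.

\subsection{The Tate curve and its charts}\label{s:tate}
Fix an integer $r\ge1$, and put
\[ B=R[[t]],\qquad A=B[t^{-1}],\qquad q=t^r,\qquad\theta=t\frac d{dt}. \]
(Our $t$ is the $q_0$ of \cite{AS}.) Let $E$ be the Tate curve over $A$ with period $q$, and let $\omega_E$ be its canonical invariant differential. Let $\cE$ be the regular projective model over $B$ whose fiber $\cD$ at $t=0$ is the N\'eron $r$-gon.

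We recall how $\cE$ is constructed in \cite{DR} VII \S1. For $i\in\Z$ put
\[ x_i=t^{-i}u,\qquad y_i=t^{i+1}u^{-1}, \]
so that $x_iy_i=t$ and $x_iy_{i-1}=1$. Let $V_i$ be the $t$-adic completion of $\Spec R[x_i,y_i]$. Gluing $V_{i-1}$ to $V_i$ along the completion of $\Spec R[t,x_i^{\pm1}]$ gives a formal scheme $T$, in which only consecutive charts meet. The substitution $u\mapsto qu$ is a $B$-automorphism $\gamma$ of $T$ with $\gamma(V_i)=V_{i+r}$. The $t$-adic completion of $\cE$ is
\[ \widehat\cE=T/\gamma^\Z, \]
and $\omega_E$ pulls back to $du/u$. Thus the $2$-form $\varpi=\frac{dt}t\wedge\omega_E$ is given on $V_i$ by
\begin{equation}\label{e:form}
\varpi=\frac{dt}t\wedge\frac{du}u=\frac{dy_i}{y_i}\wedge\frac{dx_i}{x_i}.
\end{equation}
It therefore generates $\Omega^2_{\cE_n}(\log\cD)$, and
\begin{equation}\label{e:basis}
\varGamma(E_n,\Omega^2_{E_n})=A_n\varpi,\qquad\varGamma(\cE_n,\Omega^2_{\cE_n}(\log\cD))=B_n\varpi.
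\end{equation}

\subsection{Frobenius on the Tate curve}
Define $\phi:A\to A$ by $\phi(\sum c_mt^m)=\sum\sigma(c_m)t^{pm}$. The following lifting is classical (cf.\ \cite{Kz} Appendix 2, \cite{AS} \S2.5).

\begin{lem}\label{l:frob}
There is a lifting $\varphi:E\to E$ of the absolute Frobenius such that $\varphi_2(f\varpi)=\phi(f)\varpi$ for all $f\in A_n$.
\end{lem}
\begin{proof}
Extend $\phi$ by $u\mapsto u^p$. This raises each $x_i$ and $y_i$ to the $p$-th power, so it defines a lifting of Frobenius on $T$. It commutes with $\gamma$ because $\phi(q)=q^p$. Hence it descends to $\widehat\cE$, and gives a $B$-morphism from $\widehat\cE$ to the completion of $\cE\otimes_{B,\phi}B$. Completion is fully faithful on proper $B$-schemes (\cite{EGA} Th\'eor\`eme 5.4.1). We thus obtain an endomorphism $\varphi$ of $\cE$ over $\phi$, which reduces to the absolute Frobenius by faithfulness. It preserves $E$, and \eqref{e:form} gives $\varphi^*(f\varpi)=p^2\phi(f)\varpi$.
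\end{proof}

\section{The de Rham regulator of a Tate curve}\label{s:reg}
\subsection{Setting}
We keep the notation of \S\ref{s:tate}. By (S1) and \eqref{e:basis}, the formula $\ep(\xi)=\reg_\dR(\xi)\,\varpi$ defines a map
\[ \reg_\dR:H^2_\syn(\cE(\cD),\cS_\zp(2))\lra\varprojlim_nB_n=B. \]
This is the regulator of \cite{AS} \S3.2, where its values are viewed in the $p$-adic completion of $A$.

Choose roots of unity $\zeta_1,\dots,\zeta_d$ forming a $\zp$-basis of $R$. Solving for one power of $t$ at a time, we can write each $f\in B$ uniquely as a Lambert series
\begin{equation}\label{e:lambert}
f=f(0)+\sum_{j\ge1}\sum_{i=1}^d a_{ij}\frac{\zeta_it^j}{1-\zeta_it^j}\qquad(a_{ij}\in\zp).
\end{equation}
A Laurent series $f$ is {\it of Eisenstein type} if $f\in B$, $f(0)\in\zp$ and $a_{ij}\in j^2\zp$ for all $i,j$. Such series form a $\zp$-module.

\subsection{The theorem on Tate curves}
\begin{thm}\label{t:tate}
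Let $f\in B$, and suppose that for every $n$ the form $f\varpi$ on $E_n$ lies in $\ep\big(H^2_\syn(E,\cS_n(2))\big)$. Then $rf$ is of Eisenstein type. In particular, if $p\nmid r$, then every element of the image of $\reg_\dR$ is of Eisenstein type.
\end{thm}
The second assertion, which is \cite{AS} Theorem 3.2.3, follows from the first by restricting syntomic classes to $E$. The key to the first is the following fact, to be proved in \S\ref{s:key}.

\begin{prop}\label{p:key}
Let $g\in A_n$. If $g\varpi$ has class zero in $H^2_\dR(E_n)$, then $rg\in\theta^2A_n$.
\end{prop}

\subsection{Proof of Theorem \ref{t:tate}}
By (S2) and Lemma \ref{l:frob}, the form $(f-\phi(f))\varpi$ has class zero in $H^2_\dR(E_n)$ for every $n$. Write
\[ rf-\phi(rf)=\sum_{m\ge0}g_mt^m. \]
Proposition \ref{p:key} gives $g_m\in m^2R+p^nR$ for every $n$, and therefore
\begin{equation}\label{e:cong}
g_m\in m^2R\qquad(m\ge0).
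\end{equation}
For $m=0$ this says that $rf(0)$ is fixed by $\sigma$, so it lies in $\zp$.

Let $a_{ij}$ be the coefficients of $rf$ in the expansion \eqref{e:lambert}. The $\zeta_i$ have order prime to $p$, so $\sigma(\zeta_i)=\zeta_i^p$ and
\[ (1-\phi)\frac{\zeta_it^j}{1-\zeta_it^j}=\sum_{l\ge1,\ p\nmid l}\zeta_i^lt^{jl}. \]
Hence for $m\ge1$ we have
\[ g_m=\sum_{jl=m,\ p\nmid l}\ \sum_{i=1}^d a_{ij}\zeta_i^l. \]
Every $j$ in this sum satisfies $j^2R=m^2R$. By induction on $m$, the terms with $j<m$ lie in $m^2R$. Then \eqref{e:cong} gives $\sum_ia_{im}\zeta_i\in m^2R$, that is, $a_{im}\in m^2\zp$ for all $i$. \qed

\section{Proof of the key proposition}\label{s:key}
In this section $\widehat\cE$ and the charts $V_i$ are taken modulo $p^n$.

\subsection{Constant terms}
We may assume $r\ge2$. Indeed, the substitution $t=s^2$ replaces $r$ by $2r$ and $g(t)$ by $2g(s^2)$. If $4rg(s^2)=(s\frac d{ds})^2h(s)$, and $h_0(s^2)$ is the even part of $h(s)$, then $rg=\theta^2h_0$.

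For $r\ge2$, the charts $V_0,\dots,V_{r-1}$ map isomorphically onto the members of an affine open cover of $\widehat\cE$. Let $\cF^\bullet$ be the complex on $\widehat\cE$ obtained from $\Omega^\bullet_{\cE_n}$ by completing $t$-adically and then inverting $t$. Since $E_n\to\cE_n$ is affine, there is a natural map
\[ H^2_\dR(E_n)=\mathbb H^2(\cE_n,\Omega^\bullet_{\cE_n}[t^{-1}])\lra\mathbb H^2(\widehat\cE,\cF^\bullet). \]
The terms of $\cF^\bullet$ are direct limits of coherent sheaves on a noetherian formal scheme, so they have no higher cohomology on affine open subsets. The target is thus computed by the \v Cech complex of our cover.

On each $V_i$, the sheaf $\cF^1$ is free over $\cF^0$ with basis $du/u$, $dt/t$. The rings $R_n[x_i,y_i]$ and $R_n[t,x_i^{\pm1}]$ are free over $R_n[t]$, with one basis monomial for each power of $u$. A section $h$ of $\cF^0$ over $V_i$ or $V_{i-1}\cap V_i$ therefore has a unique expansion
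\[ h=\sum_{l\in\Z}c_lu^l\qquad(c_l\in A_n), \]
which is preserved by restriction. Put $[h]=c_0$. Then
\begin{equation}\label{e:const}
\Big[t\frac{\partial h}{\partial t}\Big]=\theta[h],\qquad\Big[u\frac{\partial h}{\partial u}\Big]=0,\qquad[\gamma^*h]=[h].
\end{equation}

\subsection{A turn around the polygon}
By assumption, $g\varpi$ is a coboundary in the \v Cech complex. So it has primitives $\eta_i$ on $V_i$, for $0\le i<r$, whose differences on overlaps are exact. Define $\eta_r$ on $V_r$ by $\gamma^*\eta_r=\eta_0$. Then
\[ d\eta_r=g\varpi,\qquad \eta_i-\eta_{i-1}=dh_i\quad(1\le i\le r),\qquad\eta_0=\gamma^*\eta_r, \]
with $h_i$ a section of $\cF^0$ over $V_{i-1}\cap V_i$. Write
\[ \eta_i=a_i\frac{du}u+b_i\frac{dt}t,\qquad\text{so that}\quad d\eta_i=\Big(t\frac{\partial a_i}{\partial t}-u\frac{\partial b_i}{\partial u}\Big)\varpi. \]
Take constant terms in the three relations, using the coefficient of $dt/t$ in the last two. By \eqref{e:const} and $\gamma^*\frac{du}u=\frac{du}u+r\frac{dt}t$, we get
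\[ g=\theta[a_r],\qquad[b_i]-[b_{i-1}]=\theta[h_i],\qquad[b_0]=[b_r]+r[a_r]. \]
Consequently
\[ rg=\theta\big([b_0]-[b_r]\big)=-\theta^2\big([h_1]+\dots+[h_r]\big). \]
This proves Proposition \ref{p:key}, and with it Theorem \ref{t:tate}. \qed

\section{Elliptic surfaces over $p$-adic fields}\label{s:surf}
\subsection{Split multiplicative fibers}\label{s:fibers}
We work in the setting of \cite{AS} \S1 and \S5.2. Let $p\ge5$. Let $\cX$ and $\cC$ be a smooth projective surface and curve over $R$, with geometrically connected fibers. Let $\pi:\cX\to\cC$ be a flat morphism with a section $e$, whose generic fiber is an elliptic curve. It need not be relatively minimal.

Let $P_1,\dots,P_s\in\cC(R)$ be the points whose fibers are split multiplicative over $R$, of types $I_{r_1},\dots,I_{r_s}$. Thus the fiber over $P_i$ contains a N\'eron $r_i$-gon over $R$, and the $j$-invariant has a pole of order $r_i$ along $P_i$. We assume that $p\nmid r_1\cdots r_s$, and that the union $\cD$ of these fibers is a relative normal crossing divisor. Put $\cU=\cX-\cD$. Write $X$, $D$, $U$, $S$ for the generic fibers of $\cX$, $\cD$, $\cU$, $\cC-\bigcup P_i$, and use a bar for base change to $\ol K$.

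Choose a node $Q_i$ of the $i$-th polygon, with \'etale local equations $x,y$ for its two branches. We have the boundary maps
\begin{align*}
\partial_\dR&:\varGamma(\cX,\Omega^2_{\cX/R}(\log\cD))\lra R^{\oplus s},\\
\partial_\et&:H^2_\et(\ol U,\zp(2))\lra H^3_{\ol D}(\ol X,\zp(2))\simeq H_1(\ol D,\zp)\simeq\zp^{\oplus s}.
\end{align*}
Their $i$-th components are the iterated residues at $Q_i$, normalized to be $1$ on $\frac{dx}x\wedge\frac{dy}y$ and on $\{x,y\}$, respectively. Since the fibers are split, $G_K$ acts trivially on $\zp^{\oplus s}$.

\subsection{Formal Eisenstein series}
Tate's uniformization (\cite{DR} VII.2.6) identifies the family over a punctured formal neighborhood of $P_i$ with a Tate curve. As $p\nmid r_i$, its period has an $r_i$-th root $t$ over a finite unramified extension $R^{(i)}$ of $R$, and $t$ is a formal parameter along $P_i$. We get a morphism
\[ E^{(i)}\lra\cU \]
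from the Tate curve $E^{(i)}$ over $R^{(i)}((t))$ with period $t^{r_i}$. For $\omega\in\varGamma(\cX,\Omega^2_{\cX/R}(\log\cD))$, write its pull-back as $\kappa_i(\omega)\varpi$.

Over $R^{(i)}[p^{-1}][[t]]$, our surface is obtained from the minimal model of \S\ref{s:tate} by blowing up closed points, so the two agree at the generic points of the polygon. There $\omega$ has at most a simple pole, and $\varpi$ has a simple pole with residue $du/u$. Hence $\kappa_i(\omega)\in R^{(i)}[[t]]$, and its constant term is the $i$-th component of $\partial_\dR(\omega)$ up to sign.

The module $\Eis$ consists of those $\omega$ for which every $\kappa_i(\omega)$ is of Eisenstein type. By the above, $\partial_\dR$ maps it into $\zp^{\oplus s}$. Let $\ol{\partial_\dR}:\Eis\to\fp^{\oplus s}$ be the reduction of this map modulo $p$.

\begin{thm}\label{t:incl}
Let $\omega\in\varGamma(\cX,\Omega^2_{\cX/R}(\log\cD))$, and suppose that for every $n$ its restriction to $\cU_n$ lies in $\ep\big(H^2_\syn(\cU,\cS_n(2))\big)$. Then $\omega\in\Eis$. In particular, \eqref{e:incl} holds.
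\end{thm}
\begin{proof}
By (S1) we may pull back along $E^{(i)}\to\cU$. Then Theorem \ref{t:tate} applies to $\kappa_i(\omega)$, and $r_i$ is a unit.
\end{proof}

\subsection{The bounds for the Galois fixed part}\label{s:main}
\begin{thm}\label{t:bound}
\leavevmode
\begin{enumerate}
\item[\rm(1)] The inequalities \eqref{e:bound} hold.
\item[\rm(2)] Assume in addition that
\begin{enumerate}
\item[\bf(A)] $H^3_\et(\ol X,\zp)$ has no torsion, and
\item[\bf(B)] $H^2_\et(\ol X,\Z/p(2))^{G_K}=0$.
\end{enumerate}
Then
\[ \dim_\qp H^2_\et(\ol U,\qp(2))^{G_K}\le\dim_\fp\ol{\partial_\dR}\big(\Eis\big). \]
Moreover, if $v\in\zp^{\oplus s}$ lies in $\partial_\et\big(H^2_\et(\ol U,\qp(2))^{G_K}\big)$, then $v$ modulo $p$ lies in $\ol{\partial_\dR}\big(\Eis\big)$.
\end{enumerate}
\end{thm}
Part (2) is \cite{AS} Theorem 5.3.8. We begin with the inclusion that underlies both parts. Two standard lemmas are postponed to \S\ref{s:aux}.

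\begin{lem}\label{l:res}
The module $L=\partial_\et\big(H^2_\et(\ol U,\zp(2))^{G_K}\big)$ is contained in $\partial_\dR\big(\Eis\big)$.
\end{lem}
\begin{proof}
We may assume $s\ge1$. The families $\ol U$ and $Y^\circ=\cU\otimes k$ both become Tate curves at $P_1$, so Lemma \ref{l:kummer} applies to them.

\smallskip\noindent{\it Step 1: lifting to $U$.}
The idempotent $\pi^*e^*$ acts on the Hochschild--Serre spectral sequence
\[ H^a(G_K,H^b_\et(\ol U,\zp(2)))\Longrightarrow H^{a+b}_\et(U,\zp(2)), \]
which is an inverse limit of spectral sequences of finite groups. Consider the summand killed by $e^*$. Its row $b=0$ vanishes, and so does its row $b=1$ by Lemma \ref{l:kummer}. It contains the whole row $b=2$, because $\ol S$ is an affine curve. Hence every class in $H^2_\et(\ol U,\zp(2))^{G_K}$ comes from a class $z=(z_n)\in H^2_\et(U,\zp(2))$ with $e^*z=0$.

\smallskip\noindent{\it Step 2: lifting to syntomic cohomology.}
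The map $\delta$ of Theorem \ref{t:nearby} commutes with $e^*$ and with change of $n$, by its values on symbols. So $e^*$ kills the element
\[ (\delta z_n)_n\in\varprojlim_nH^0_\et(Y^\circ,\cO^\times/p^n)=\varprojlim_nH^1_\fl(Y^\circ,\mu_{p^n}). \]
By Lemma \ref{l:kummer}, all $\delta z_n$ vanish. The image of $z_n$ in $\mathbb H^2(Y^\circ,\Psi_n)$ is therefore $c(\xi_n)$ for some $\xi_n\in H^2_\syn(\cU,\cS_n(2))$.

\smallskip\noindent{\it Step 3: poles and residues.}
By Theorem \ref{t:nearby}\,(1), \'etale locally at any point of $\cX\otimes k$ we can write
\[ z_n=\sum_l\{a_l,b_l\}+\{a,p\}\quad\text{in }\cM_n, \]
where $a_l,b_l,a$ are invertible outside $\cD$. We claim that, outside $\cD$,
\begin{equation}\label{e:dlog}
\ep(\xi_n)=\sum_l\frac{da_l}{a_l}\wedge\frac{db_l}{b_l}.
\end{equation}
We check this in the stalk at a geometric point of $Y^\circ$. Since $\delta z_n=0$, the reduction of $a$ is a $p^n$-th power, so we may assume $a=1-pw$. Multiplying $a$ by $1-p$ if necessary, which does not change $\{a,p\}$, we may assume that $w$ is a unit. Then $\{1-pw,pw\}=0$ gives $\{a,p\}=\{w,1-pw\}$. The triangle in Theorem \ref{t:nearby} shows that $c$ is injective on $\mathscr H^2$, so the germ of $\xi_n$ is
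\[ \sum_l\{a_l,b_l\}^\syn+\{w,1-pw\}^\syn. \]
The map $\ep$ sends the last term to a multiple of $dw\wedge dw=0$, which proves \eqref{e:dlog}.

By \eqref{e:dlog}, the forms $\ep(\xi_n)$ have log poles along $\cD$ and are compatible as $n$ varies. As $\cX$ is proper, they define a form $\omega\in\varGamma(\cX,\Omega^2_{\cX/R}(\log\cD))$, and $\omega\in\Eis$ by Theorem \ref{t:incl}. Finally, take the above expression for $z_n$ at the closed point of $Q_i$. The $i$-th components of $\partial_\et(z)$ and $\partial_\dR(\omega)$ are both congruent modulo $p^n$ to
\[ \sum_l\big(\operatorname{ord}_x(a_l)\operatorname{ord}_y(b_l)-\operatorname{ord}_y(a_l)\operatorname{ord}_x(b_l)\big). \]
Hence $\partial_\et(z)=\partial_\dR(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
Put $H=H^2_\et(\ol X,\zp(2))$, and let $V$ be its image in $H^2_\et(\ol U,\zp(2))$. Localization gives an exact sequence
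\begin{equation}\label{e:loc}
0\lra V\lra H^2_\et(\ol U,\zp(2))\overset{\partial_\et}\lra\zp^{\oplus s}\lra H^3_\et(\ol X,\zp(2)).
\end{equation}
In the notation of Lemma \ref{l:split} we have $V=H/N(1)$, so $V$ is isomorphic to a direct summand of the $G_K$-module $H$.

(1) The first inequality is trivial. For the second, note that $(H\otimes\qp)^{G_K}=0$. Indeed, by the crystalline comparison theorem \cite{FM}, a nonzero invariant would make $|k|^2$ an eigenvalue of the $k$-linear Frobenius on $H^2_{\rm crys}(\cX\otimes k)\otimes\qp$. But all these eigenvalues have complex absolute value $|k|$ by \cite{KM}. So $\partial_\et$ is injective on $H^2_\et(\ol U,\qp(2))^{G_K}$, and this space has dimension $\operatorname{rank}L$. Now apply Lemma \ref{l:res}.

(2) By Lemma \ref{l:res}, both assertions follow once $\zp^{\oplus s}/L$ is known to be torsion-free. Let $I$ be the image of $\partial_\et$ in \eqref{e:loc}. Then $\zp^{\oplus s}/I$ is torsion-free by {\bf(A)}. The module $I/L$ embeds in $H^1(G_K,V)$, hence in $H^1(G_K,H)$. By {\bf(A)} and Poincar\'e duality, $H$ is torsion-free. So the $p$-torsion of $H^1(G_K,H)$ is a quotient of $(H/p)^{G_K}$, which vanishes by {\bf(B)}. Thus $I/L$ is torsion-free as well.
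\end{proof}

\subsection{Auxiliary results}\label{s:aux}
\begin{lem}\label{l:kummer}
Let $W\to C$ be a morphism from a smooth connected surface to a smooth curve over a finite or algebraically closed field, with a section $e$. Suppose that the generic fiber $W_\eta$ is an elliptic curve with nonconstant $j$-invariant. Then $e^*$ is injective on $\varprojlim_nH^1_\fl(W,\mu_{p^n})$.
\end{lem}
\begin{proof}
A $\mu_{p^n}$-torsor is finite over $W$, and $W$ is normal, so a generic section extends to $W$. We may therefore replace $W$ by $W_\eta$. The Kummer sequence
\[ 0\lra\kappa(\eta)^\times/p^n\lra H^1_\fl(W_\eta,\mu_{p^n})\lra\operatorname{Pic}(W_\eta)[p^n]\lra0 \]
is split by $e^*$. So the kernel in question is the $p$-adic Tate module of the group $W_\eta(\kappa(\eta))$. This group is finitely generated by the Lang--N\'eron theorem \cite{LN}, so its Tate module is zero.
\end{proof}

\begin{lem}\label{l:split}
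Let $N\subset H^2_\et(\ol X,\zp(1))$ be spanned by the classes of the components of $\ol D$. Then $N$ has a $G_K$-stable complement.
\end{lem}
\begin{proof}
We may assume $s\ge1$. In each fiber, the component meeting $e$ has multiplicity one. So $N$ is spanned by the class of a fiber and the components of $\ol D$ that miss $e$. These classes and $[e]$ span a module $\Lambda$, and their intersection matrix has determinant $\pm r_1\cdots r_s$. Indeed, for minimal fibers the matrix consists of a unimodular block of size $2$ and the negatives of the Cartan matrices of types $A_{r_i-1}$. Each blow-up in a fiber adds an orthogonal class of square $-1$ to the lattice. Since the determinant is a unit, these classes form a basis of $\Lambda$, and
\[ H^2_\et(\ol X,\zp(1))=\Lambda\oplus\Lambda^\perp=N\oplus\zp[e]\oplus\Lambda^\perp. \]
All three summands on the right are stable under $G_K$.
\end{proof}

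\end{document}
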